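# A short proof of the deterministic capacity theorem for the wideband MIMO relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Høst-Madsen found the wideband capacity of a Gaussian relay channel with a two-antenna source, when the relay must transmit, with high probability, a function of the message. We give a short proof. For any code, we give the relay one extra antenna, chosen by diagonalizing a 2×2 matrix. The relay can then decode the whole message, and counting its received energy gives the sharp bound.

The original theorem also has a phase-fading clause, whose proof was omitted. We show that this clause is false and prove a corrected formula. An appendix treats the two companion theorems on the diamond network.

## 1. The theorem and earlier work

### Model

In the notation of [1], put $a=\mathbf c_{21}\in\mathbb C^2$, $b=\mathbf c_{31}\in\mathbb C^2$ and $c=c_{32}\in\mathbb C$. Logarithms are natural, $^*$ denotes conjugate transpose, and $N_0=1$, as in the formulas of [1].

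At bandwidth $B$, a block of $n$ channel uses lasts $T=n/B$ seconds. After scaling, the relay and the destination receive
$$
Y_{2i}=a^*X_i+Z_{2i},\qquad Y_{3i}=b^*X_i+cS_i+Z_{3i},
$$
where all noises are independent $\mathcal{CN}(0,1)$. The message $W$ is uniform on $\lceil e^{TR}\rceil$ values. The source word $X^n$ is a function of $W$, and the relay symbol $S_i$ is a function of $Y_2^{i-1}$. Write
$$
\langle f\rangle=\frac1T\sum_{i=1}^n \mathbb E f_i .
$$
The power constraints are $\langle\|X\|^2\rangle\le P_1$ and $\langle|S|^2\rangle\le P_2$.

A sequence of codes is *deterministic* if there are functions $s=s^{(n)}$ such that
$$
\varepsilon=\Pr\{\hat W\ne W\}\to0,\qquad \delta=\Pr\{S^n\ne s(W)\}\to0 .
$$
Let $\mathsf C_B$ be the supremum of the rates $R$, in nats per second, of such sequences. The low-power deterministic capacity is $\mathsf C=\lim_{B\to\infty}\mathsf C_B$.

**Theorem A** ([1, Theorem 1], synchronous case). *Let $\alpha=\arccos\frac{|a^*b|}{\|a\|\|b\|}$, with $\alpha=0$ if $a$ or $b$ vanishes. Let*
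$$
\Gamma(p)=\big(\|b\|\sqrt p+|c|\sqrt{P_2}\big)^2 .
$$
*Then $\mathsf C$ is the maximum of*
$$
\|b\|^2P_{31}+\min\Big\{\|a\|^2\cos^2(\alpha-\theta)P_{21},\ \ \|b\|^2\cos^2(\theta)P_{21}+\Gamma(P_{b1})\Big\}\tag{1}
$$
*over $\theta$ and nonnegative powers with $P_{21}+P_{31}+P_{b1}\le P_1$.*

### Earlier proofs

The converse in [1] has four stages:

1. A single-letter bound with an auxiliary random variable, obtained from Csiszár's sum identity.
2. Low-SNR expansions of conditional mutual informations.
3. A conditional covariance inequality.
4. An optimization over positive semidefinite matrices.

Achievability uses block-Markov coding [2].

The second stage has a gap. Lemma 1 of [1] asserts that $B\,I(X;X+Z)-\operatorname{var}X\to0$ when $Z\sim\mathcal{CN}(0,B)$ and $X=X(B)$ has bounded variance. But let $X=\pm B$ with probability $1/(2B^2)$ each, and $X=0$ otherwise. The variance is $1$, while $BI\le BH(X)\to0$. The converse in [1] subtracts a mutual information, so it needs the direction that fails. We call this assertion the *variance formula* and never use it.

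The best alternative I know keeps the first stage and then applies the theorem of Gerdes, Hellings, Weiland and Utschick [3] that Gaussian inputs maximize the partial decode-and-forward rate. Their proof uses Karush–Kuhn–Tucker conditions, channel enhancement [4], and a limiting reduction to aligned channels. Hellings, Gest, Wiegart and Utschick [6], following Bustin, Liu, Poor and Shamai [5], solve the inner Gaussian optimization by a generalized eigenvalue decomposition.

### What is new

We apply enhancement directly to a code, using that code's own second moments. This removes the single-letter bound, the auxiliary variable, Csiszár's identity, the low-SNR expansions and the need for [3]. The converse uses only Fano's inequality, the Gaussian maximum-entropy bound and one 2×2 diagonalization, and it holds at every bandwidth. Achievability uses only point-to-point codes.

Two ideas are borrowed. Letting a stronger relay simulate the destination appears, for scalar channels, in [1, Section II]. Our choice of the extra antenna is a linear analogue of the enhancements in [3–6].

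**Sections 2 and 3 are the complete proof of Theorem A.** Section 4 treats the phase-fading clause.

## 2. The converse

We first write (1) without angles. Define
$$
F(P)=\max_{\substack{u,v\in\mathbb C^2,\ p\ge0\\ \|u\|^2+\|v\|^2+p\le P}}\Big[\,|b^*v|^2+\min\big\{|a^*u|^2,\ |b^*u|^2+\Gamma(p)\big\}\Big].\tag{2}
$$
In suitable orthonormal coordinates, and up to phase factors, $b=\|b\|(1,0)$ and $a=\|a\|(\cos\alpha,\sin\alpha)$. Replacing the coordinates of $u$ by their moduli preserves $\|u\|$ and $|b^*u|$, and does not decrease $|a^*u|$. So we may take $u=\sqrt{P_{21}}(\cos\theta,\sin\theta)$, $v=\sqrt{P_{31}}(1,0)$ and $p=P_{b1}$. Thus $F(P_1)$ is the maximum of (1). Rescaling the variables to a fixed compact set shows that $F$ is continuous.

The first lemma says that information is at most unpredicted energy. The side information $\Theta$ is needed only after Section 3.

**Lemma 1.** *Let $O_i=L_i+N_i$, where $N_i$ is a standard complex Gaussian vector independent of $(W,\Theta,O^{i-1},L_i)$. If each $\hat L_i$ is a function of $(\Theta,O^{i-1})$, then*
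$$
I(W;O^n\mid\Theta)\le T\,\langle\|L-\hat L\|^2\rangle .
$$

*Proof.* Conditioning reduces entropy, and Gaussians maximize it for a given second moment. Hence
$$
I(W;O_i\mid\Theta,O^{i-1})\le h(O_i-\hat L_i)-h(N_i)\le\sum_k\log\big(1+\mathbb E|L_{ik}-\hat L_{ik}|^2\big).
$$
Use $\log(1+x)\le x$ and sum over $i$. ∎

The second lemma is the only place in this converse where determinism is used.

**Lemma 2.** *Let $G$ be a matrix with $G^*G\succeq aa^*$ and $G^*G\succeq bb^*$. An observer of $O_i=GX_i+N_i$, $1\le i\le n$, with independent standard Gaussian noises $N_i$, can decode $W$ with error probability at most $\varepsilon+2\delta$.*

*Proof.* Since $|a^*x|\le\|Gx\|$ for all $x$, we have $a^*=\ell^*G$ for some $\ell$ with $\|\ell\|\le1$. The observer adds independent $\mathcal{CN}(0,1-\|\ell\|^2)$ noise to each $\ell^*O_i$. This gives a sequence $O_a$ of the form $a^*X_i$ plus unit white Gaussian noise independent of $W$. It forms $O_b$ in the same way.

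It runs the relay's encoder on $O_a$. The output $\hat S$ equals $s(W)$ except with probability $\delta$. It then runs the destination's decoder on $O_b+c\hat S$.

On the input $(b^*X_i+cs_i(W)+Z_{3i})_i$, this decoder errs with probability at most $\varepsilon+\delta$. The input $O_b+cs(W)$ has the same joint law with $W$, so the same bound holds for it. Replacing $s(W)$ by $\hat S$ adds at most $\delta$. These are union bounds, so correlation between the noises in $O_a$ and $O_b$ does not matter. ∎

Now fix $B$ and a deterministic sequence of codes of rate $R$. The objects below depend on $n$, and $o(1)$ refers to $n\to\infty$.

**Step 1: subtract the relay's signal.** By orthogonal projection, write
$$
X_i=rS_i+\tilde X_i,\qquad r\in\mathbb C^2,\qquad\langle\tilde X\,\overline S\rangle=0 .
$$
Put $p=\|r\|^2\langle|S|^2\rangle$ and $K=\langle\tilde X\tilde X^*\rangle+\frac1n\mathrm{Id}$. Then $K$ is positive definite and $\operatorname{tr}K+p\le P_1+2/n$.

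**Step 2: choose the extra antenna.** Let $e,f$ be orthonormal eigenvectors of
$$
\Delta=K^{1/2}(bb^*-aa^*)K^{1/2},
$$
with eigenvalues $\lambda\ge\mu$. The quadratic form of $\Delta$ is nonnegative on vectors orthogonal to $K^{1/2}a$, and nonpositive on vectors orthogonal to $K^{1/2}b$. So $\lambda\ge0\ge\mu$, and therefore $\Delta\preceq\lambda ee^*$. Set
$$
v=K^{1/2}e,\qquad u=K^{1/2}f,\qquad g=\sqrt\lambda\,K^{-1/2}e .
$$
Then
$$
K=uu^*+vv^*,\qquad bb^*\preceq aa^*+gg^*,\qquad g^*Kg=\lambda=|b^*v|^2-|a^*v|^2.\tag{3}
$$

**Step 3: count energy at the relay.** Let $G$ have rows $a^*$ and $g^*$. Consider the observations $O_i=(Y_{2i},\,g^*X_i+Z_i')$, where $Z_i'$ is fresh unit noise. By (3) and Lemma 2, they determine $W$ with vanishing error probability.

The symbol $S_i$ is a function of $O^{i-1}$, so Lemma 1 applies with $L_i=GX_i$ and $\hat L_i=GrS_i$. Together with Fano's inequality and (3), it gives
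$$
R-o(1)\le\langle\|G\tilde X\|^2\rangle\le a^*Ka+g^*Kg=|a^*u|^2+|b^*v|^2 .\tag{4}
$$

**Step 4: count energy at the destination.** Fano's inequality and Lemma 1, with $O_i=Y_{3i}$ and $\hat L_i=0$, give
$$
\begin{aligned}
R-o(1)\le\langle|b^*X+cS|^2\rangle&=\langle|b^*\tilde X|^2\rangle+|b^*r+c|^2\langle|S|^2\rangle\\
&\le|b^*u|^2+|b^*v|^2+\Gamma(p).
\end{aligned}\tag{5}
$$

Since $\|u\|^2+\|v\|^2=\operatorname{tr}K$, the bounds (4) and (5) give $R\le F(P_1+2/n)+o(1)$. Hence $\mathsf C_B\le F(P_1)$ for every $B$. ∎

## 3. Achievability

We use the point-to-point random coding theorem [7, Chapter 3] in the following form. Suppose a message is sent in one or two slots of $m$ uses each, at signal-to-noise ratios $\sigma_l$, with independent i.i.d. Gaussian codewords. If there are $\lceil e^{m\rho}\rceil$ messages and $\rho<\sum_l\log(1+\sigma_l)$, then the error probability, averaged over codebooks, tends to zero.

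Take $u,v,p$ attaining $F(P_1)$. Choose $w\in\mathbb C^2$ and $z\in\mathbb C$ with $\|w\|^2=p$, $|z|^2=P_2$ and $|b^*w+cz|^2=\Gamma(p)$. Split the message into $(j,k)$, with rates $R'$ and $R''$. Draw independent words $\xi(j),\xi'(j),\zeta(k)$ of length $\lfloor n/3\rfloor$, with i.i.d. $\mathcal{CN}(0,3/B)$ entries. Transmit in three slots:

| Slot | Source | Relay |
|---|---|---|
| 1 | $u\,\xi(j)$ | silent; decodes $\hat\jmath$ |
| 2 | $w\,\xi'(j)$ | $z\,\xi'(\hat\jmath)$ |
| 3 | $v\,\zeta(k)$ | silent |

Put $\phi(x)=\frac B3\log(1+\frac{3x}B)$. The relay decodes $j$ if $R'<\phi(|a^*u|^2)$. With the true $j$ in place of $\hat\jmath$, the destination decodes $j$ from slots 1 and 2, and $k$ from slot 3, if
$$
R'<\phi(|b^*u|^2)+\phi(\Gamma(p)),\qquad R''<\phi(|b^*v|^2).
$$
A submessage whose rate bound is zero is omitted.

To meet the power constraints, lower the codeword variance by an arbitrarily small amount and replace any word of energy above $T$ by zero. This adds a vanishing error probability. Some choice of codebooks then makes the sum of all the error probabilities vanish.

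The code is deterministic, because the relay sends a fixed function of $j$ unless $\hat\jmath\ne j$. As $B\to\infty$ we have $\phi(x)\to x$, so $R'+R''$ can approach $F(P_1)$. This proves Theorem A. ∎

## 4. The phase-fading clause

Now each channel coefficient is multiplied by a time-varying uniform phase, known only to its receiver. Different coefficients have independent phases, as in [1, Lemma 1]. Equation (47) of [1] asserts that $\mathsf C$ equals
$$
\min\big\{\max(\|a\|^2,\|b\|^2)P_1,\ \ \|b\|^2P_1+|c|^2P_2\big\}.\tag{6}
$$

### 4.1 Formula (6) is an upper bound, but not the capacity

Write $q_b(x)=\sum_k|b_k|^2|x_k|^2$, and define $q_a$ likewise. Apply Lemma 1 at the destination, with its phases as $\Theta$. All cross terms average to zero, so
$$
R-o(1)\le\langle q_b(X)\rangle+|c|^2P_2\le\max_k|b_k|^2P_1+|c|^2P_2 .\tag{7}
$$
Lemma 2 still holds for $G=\max(\|a\|,\|b\|)\,\mathrm{Id}$, because the observer can draw the phases itself. Lemma 1 then gives $R\le\max(\|a\|^2,\|b\|^2)P_1$. So (6) is an upper bound.

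Equality fails. If $b=(1,1)$ and $|c|^2P_2<P_1$, then (6) is at least $2P_1$, while (7) gives $\mathsf C<2P_1$.

Reading $P_1$ as a per-antenna constraint does not repair the formula. Take $a=(1,0)$, $b=(0,1)$ and $|c|^2P_2\ge P_1>0$, so that (6) equals $P_1$. The scheme of Section 3 with $u=\sqrt{P_1}\,a$, $v=\sqrt{P_1}\,b$ and $p=0$ uses one antenna at a time. It is unaffected by the phases and achieves $2P_1$.

### 4.2 The correct value

Take the phases to be independent over time. Let $Y_a$ and $Y_b$ be the outputs of the fading links $a$ and $b$ with input $X$, unit noise and no relay signal. Each output includes its own phases.

**Theorem B.** *Under phase fading,*
$$
\mathsf C=\sup\ \min\Big\{t\big[\mathbb E q_a(X)+I(X;Y_b|U)-I(X;Y_a|U)\big],\ \ t\,\mathbb Eq_b(X)+|c|^2P_2\Big\}.\tag{8}
$$
*The supremum is over $t>0$ and pairs $(U,X)$, independent of the noises and phases, with $t\,\mathbb E\|X\|^2\le P_1$.*

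*Converse.* As in [1], put $V=s(W)$. Then $V$ is decodable from $Y_a^n$. Also $W$ is decodable from $(V,Y_b^n)$, by adding the relay's contribution and running the decoder. Fano's inequality gives
$$
\begin{aligned}
TR-o(T)&\le I(V;Y_a^n)+I(W;Y_b^n|V)\\
&=I(W;Y_a^n)+\big[I(W;Y_b^n|V)-I(W;Y_a^n|V)\big].
\end{aligned}
$$
By Lemma 1, $I(W;Y_a^n)\le T\langle q_a(X)\rangle$. Changing $Y_a^n$ into $Y_b^n$ one symbol at a time shows that the bracket equals
$$
\sum_i\big[I(X_i;Y_{bi}|U_i)-I(X_i;Y_{ai}|U_i)\big],\qquad U_i=(V,Y_b^{i-1},Y_{a,i+1}^n).
$$
Take $t=B$, $U=(J,U_J)$ and $X=X_J$, where $J$ is an independent uniform time index. This gives the first bound in (8), and (7) gives the second.

*Achievability.* For $B>t$, the source spends $\lfloor tT\rfloor$ uses sending $(j,k)$ with a random superposition code [7, Chapter 5]. Cloud centres are drawn from $P_U$ and indexed by $j$. Satellites are drawn from $P_{X|U}$ and indexed by $k$. The relay decodes $j$ if $R'<tI(U;Y_a)$. In the remaining uses it sends an independent Gaussian word indexed by $j$. Joint decoding at the destination succeeds if
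$$
R''<tI(X;Y_b|U),\qquad R'+R''<tI(X;Y_b)+(B-t)\log\Big(1+\frac{|c|^2P_2}{B-t}\Big).
$$
Letting $B\to\infty$, we achieve
$$
\min\big\{tI(U;Y_a)+tI(X;Y_b|U),\ \ tI(X;Y_b)+|c|^2P_2\big\}.\tag{9}
$$

Now use on-off signalling, as in Verdú [8]. Let $(U',X')$ equal $(U,X)$ with probability $\eta$, and $(\text{off},0)$ otherwise. Replace $t$ by $t/\eta$. The power and the term $tI(X;Y_b|U)$ are unchanged.

As $\eta\to0$, the output laws converge in total variation to the zero-input law $Q$. Also $D(P_{Y_a|X=x}\|Q)=q_a(x)$, and likewise for $b$. Lower semicontinuity of divergence and Fatou's lemma give
$$
\begin{aligned}
\liminf_{\eta\to0}\eta^{-1}I(U';Y_a')&\ge\mathbb E\,D(P_{Y_a|U}\|Q)=\mathbb Eq_a(X)-I(X;Y_a|U),\\
\liminf_{\eta\to0}\eta^{-1}I(X';Y_b')&\ge\mathbb E\,D(P_{Y_b|X}\|Q)=\mathbb Eq_b(X).
\end{aligned}
$$
Substituting into (9) proves (8). ∎

**Remark.** The variance formula would imply $\mathsf C\le P_1\max_k\max(|a_k|^2,|b_k|^2)$. This is also false, so the mutual informations in (8) cannot be replaced by variances.

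Take $a=(1,1)$, $b=(1,0)$ and $|c|^2P_2\ge P_1>0$. Let $U$ be constant, $X=\pm(A,A)$ with equal probabilities, and $t=P_1/(2A^2)$. Then $H(X|Y_b)$ is exponentially small in $A^2$. On link $a$, with probability of order $1/A$, the two phases nearly cancel and leave amplitude at most $1$. So $H(X|Y_a)$ is at least a constant times $1/A$. For large $A$ we get $I(X;Y_b)>I(X;Y_a)$, and (8) gives $\mathsf C>P_1$.

## Appendix: the diamond network

The same tools give short proofs of Theorems 2 and 3 of [1]. Relays 2 and 3 hear the source through $a$ and $b$. They send $S$ and $S'$ with powers $P_2$ and $P_3$. The destination hears only $Y_i=cS_i+c'S_i'+Z_i$.

Let $V$ and $V'$ be the functions of $W$ that the relays send with high probability. By simulating the second hop, one can decode $W$ from $(V,V')$. Conditioning on the indicator of $\{S'^n=V'\}$, and then using Fano's inequality, gives
$$
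H(W|V')\le H(W|S'^n)+o(T)\le I(W;Y^n|S'^n)+o(T).\tag{10}
$$
Extra channel uses are free as $B\to\infty$, so transmissions can be placed in successive slots, as in Section 3.

**Theorem C** ([1, Theorem 2]). *Under phase fading, common and private messages to the relays achieve $\mathsf C$. In fact, two private messages suffice.*

*Proof.* Put $C_2=|c|^2P_2$ and $C_3=|c'|^2P_3$. Lemma 1 gives $R\le C_2+C_3$. Taking $\Theta$ to consist of $S'^n$ and the destination's phases, Lemma 1 and (10) give $R\le H(V')/T+C_2+o(1)$. Symmetrically, $R\le H(V)/T+C_3+o(1)$. Finally, $R\le H(V,V')/T+o(1)$.

Hence there are $r_2,r_3\ge0$ with $r_2+r_3=R-o(1)$ and
$$
r_2\le\min\{C_2,H(V)/T\},\quad r_3\le\min\{C_3,H(V')/T\},\quad r_2+r_3\le H(V,V')/T .
$$

Treat a block of $n$ uses as one letter. Marton's theorem [9], in its usual form with an input cost, achieves all private rates satisfying
$$
Tr_2<I(V;Y_a^n),\quad Tr_3<I(V';Y_b^n),\quad T(r_2+r_3)<I(V;Y_a^n)+I(V';Y_b^n)-I(V;V').
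$$
By Fano's inequality, the right sides are $H(V)$, $H(V')$ and $H(V,V')$, up to $o(T)$. So the relays can decode private messages at rates within $o(1)$ of $r_2$ and $r_3$. They forward them in separate slots, whose capacities tend to $C_2$ and $C_3$. ∎

This proves the theorem as worded. I do not claim optimality of the linear rate expressions displayed inside its proof in [1], which rests there on the variance formula.

**Theorem D** ([1, Theorem 3]). *In the synchronous case, suppose $0<\|b\|\le\|a\|$ and $\|b\|^2\le|a^*b|$. Then a common message and a private message to relay 2 achieve $\mathsf C$. Its value is the maximum of $R_0+R_1$ over $R_0,R_1\ge0$ and $0\le q\le P_2$ satisfying*
$$
\frac{R_0}{\|b\|^2}+\frac{R_1}{\|a\|^2}\le P_1,\qquad R_1\le|c|^2q,\qquad R_0+R_1\le|c|^2q+\big(|c|\sqrt{P_2-q}+|c'|\sqrt{P_3}\big)^2 .
$$

If $b=0$, the network reduces to a two-hop line, and a private message alone suffices.

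*Converse.* Put $R_0=H(V')/T$ and $R_1=H(W|V')/T$. Let $O_\gamma=(\sqrt\gamma X_i+N_i)_i$ and $f(\gamma)=I(W;O_\gamma|V')$. For any fixed input vector of finite energy, the mutual information across a white Gaussian channel is concave in the SNR [10]. Since $f(0)=0$, the ratio $f(\gamma)/\gamma$ is nonincreasing.

By the simulation in Lemma 2, $V'$ is decodable from $O_{\|b\|^2}$. Both $V$ and $V'$, and hence $W$, are decodable from $O_{\|a\|^2}$. Fano's inequality and Lemma 1 give
$$
\frac{TR_0}{\|b\|^2}+\frac{TR_1}{\|a\|^2}-o(T)\le\frac{I(V';O_{\|b\|^2})}{\|b\|^2}+\frac{f(\|a\|^2)}{\|a\|^2}\le\frac{I(W;O_{\|b\|^2})}{\|b\|^2}\le TP_1 .
$$

Write $S_i=rS_i'+\tilde S_i$ by orthogonal projection, and put $q=\langle|\tilde S|^2\rangle$. Up to $o(1)$, the second constraint follows from (10) and Lemma 1 with $\Theta=S'^n$ and $\hat L_i=(cr+c')S_i'$. The third follows as in (5). Now pass to a convergent subsequence of $(R_0,R_1,q)$.

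*Achievability.* The right side of the third constraint is nonincreasing in $q$, so we may assume $R_1=|c|^2q$. Use four point-to-point slots.

1. The source sends the common message along $b$, with power $R_0/\|b\|^2$. Relay 2 also decodes it, because $|a^*b|^2/\|b\|^2\ge\|b\|^2$.
2. The source sends the private message along $a$, with power $R_1/\|a\|^2$.
3. Relay 2 forwards the private message with power $q$.
4. Both relays forward the common message coherently, with powers $P_2-q$ and $P_3$.

As $B\to\infty$, the two rates approach $R_0$ and $R_1$. ∎
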